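\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\def\A{{\mathbf A}}\def\B{{\mathbf B}}\def\C{{\mathbf C}}\def\E{{\mathbf E}}
\def\G{{\mathbf G}}\def\I{{\mathbf I}}\def\M{{\mathbf M}}\def\P{{\mathbf P}}
\def\Q{{\mathbf Q}}\def\U{{\mathbf U}}\def\V{{\mathbf V}}\def\W{{\mathbf W}}
\def\X{{\mathbf X}}\def\Y{{\mathbf Y}}\def\Z{{\mathbf Z}}
\def\a{{\mathbf a}}\def\b{{\mathbf b}}\def\p{{\mathbf p}}
\def\u{{\mathbf u}}\def\v{{\mathbf v}}\def\x{{\mathbf x}}
\def\EV{{\mathbf{EV}}}
\newcommand{\mS}{\mathcal S}\newcommand{\mC}{\mathcal C}
\newcommand{\mA}{\mathcal A}\newcommand{\mV}{\mathcal V}
\newcommand{\mbS}{\mathbb S}\newcommand{\reals}{\mathbb R}
\DeclareMathOperator{\trace}{Tr}\DeclareMathOperator{\rank}{rank}
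\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nf}[1]{\Vert #1\Vert_F}

\title{Optimal Complexity of Frank-Wolfe-Type Methods for Low-Rank Matrix Recovery Without Strong Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many leading eigenvector computations are needed to minimize a $\beta$-smooth convex function over the spectrahedron when the solution is unique and has low rank. If the gradient at the optimum has an eigen-gap $\delta$, the solution is rank-one, and Garber proved that Frank-Wolfe with line-search converges linearly after a burn-in phase of $O(\kappa^3)$ iterations, where $\kappa=\beta/\delta$. We show that with the short step, or with parameter-free backtracking, there is no burn-in phase: $O(\kappa\log(1+\delta/\epsilon))$ iterations suffice for accuracy $\epsilon$. Exact line-search is provably slower, and its worst-case burn-in phase is $\Theta(\kappa^2)$.

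We then remove both the eigen-gap and the restriction to rank one. Under quadratic growth with constant $\alpha$, for a unique solution of unknown rank $r$, and with $\kappa=\beta/\alpha$, we give a method that uses $O(\sqrt\kappa\log\frac{\alpha}{\epsilon})$ gradients and $O(r\kappa+r\sqrt\kappa\log\frac{\alpha}{r\epsilon})$ leading eigenvector computations. We prove that both counts are optimal for deterministic methods, up to universal constants.
\end{abstract}

\section{Introduction}
Convex relaxations of phase retrieval, matrix completion and other low-rank recovery tasks can be brought to the form
\begin{equation}\label{eq:prob}
\min_{\X\in\mS_n}f(\X),\qquad \mS_n=\{\X\in\mbS^n~|~\X\succeq0,~\trace(\X)=1\}.
\end{equation}
Here $\mbS^n$ is the space of real symmetric $n\times n$ matrices, and $f:\mbS^n\to\reals$ is convex and $\beta$-smooth in the Frobenius norm. We write $f^*$ for the optimal value and $h(\X)=f(\X)-f^*$, and we call $\X\in\mS_n$ an $\epsilon$-approximate solution if $h(\X)\le\epsilon$. A projection onto $\mS_n$ may require a full eigen-decomposition. This motivates methods which, like Frank-Wolfe (Algorithm \ref{alg:fw}), compute only leading eigenvectors.

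Garber \cite{Garber23} studied Frank-Wolfe under the following condition.

\begin{assumption}\label{ass:gap}
For some $\delta\in(0,\beta]$ and some optimal solution $\X^*$ we have $\lambda_{n-1}(\nabla f(\X^*))-\lambda_n(\nabla f(\X^*))\ge\delta$.
\end{assumption}

The main theorem of \cite{Garber23} covers two step-size rules, exact line-search and the short step. It states that after a burn-in phase of $O((\beta/\delta)^3)$ iterations, the error contracts by a factor $1-\Omega(\delta/\beta)$ per iteration. Later works obtained linear rates for solutions of higher rank with modified algorithms. They assume at least the following.

\begin{assumption}\label{ass:qg}
Every optimal solution has rank at most $r$, and for some $\alpha\in(0,\beta]$, every $\X\in\mS_n$ has an optimal solution $\U$ with $\frac\alpha2\nf{\X-\U}^2\le h(\X)$.
\end{assumption}

Assumption \ref{ass:gap} implies that the solution is unique and that Assumption \ref{ass:qg} holds with $r=1$ and $\alpha=\delta$ (Lemma \ref{lem:gap}). Accordingly, $\kappa$ stands for $\beta/\delta$ under the first assumption and for $\beta/\alpha$ under the second.

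We answer two questions: what is the true complexity of the Frank-Wolfe method under Assumption \ref{ass:gap}, and what is the best complexity of any method that builds its iterates from eigenvectors?

\begin{theorem}[informal]\label{thm:informal}
For large $\kappa$ and small $\epsilon$, the following hold in the worst case.
\begin{enumerate}
\item Under Assumption \ref{ass:gap}, Frank-Wolfe takes $\Theta(\kappa\log\frac\delta\epsilon)$ iterations with the short step, and $\Theta(\kappa^2+\kappa\log\frac\delta\epsilon)$ iterations with exact line-search.
\item Under Assumption \ref{ass:qg} with a unique solution,
\[
\Theta\Big(\sqrt\kappa\log\frac\alpha\epsilon\Big)\text{ gradients}\quad\text{and}\quad
\Theta\Big(r\kappa+r\sqrt\kappa\log\frac\alpha{r\epsilon}\Big)\text{ leading eigenvectors}
\]
are necessary and sufficient for a deterministic method. One algorithm attains both counts without knowing $r$. Under Assumption \ref{ass:gap}, the optimal number of leading eigenvectors is $\Theta(\kappa+\sqrt\kappa\log\frac\delta\epsilon)$.
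\end{enumerate}
\end{theorem}

The first part is made precise in Section \ref{sec:fw} (Theorems \ref{thm:short}--\ref{thm:fwlower}). The upper bounds of the second part are proved in Section \ref{sec:acc} (Theorem \ref{thm:acc}) and the lower bounds in Section \ref{sec:lower} (Theorem \ref{thm:lower}). Table \ref{table:results} compares them with earlier bounds.

As in \cite{Garber23}, we treat eigenvector computations as exact. Theorem \ref{thm:acc} also covers non-unique solutions. In that case the gradient count is still optimal, but the term $r\kappa$ is multiplied by a logarithmic factor, and we do not know whether this factor is necessary.

\begin{table}[t]\renewcommand{\arraystretch}{1.35}
{\footnotesize\begin{center}
\begin{tabular}{|l|l|l|l|}\hline
Algorithm & assumption & inputs & leading eigenvectors\\\hline
FW, exact or short step \cite{Garber23} & \ref{ass:gap} & none, or $\beta$ & $O(\kappa^3+\kappa\log\frac\delta\epsilon)$\\\hline
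Regularized FW \cite{Garber23} & \ref{ass:gap} & $\beta,\delta$ & $O(\kappa\log\frac\beta\epsilon)$\\\hline
FW, exact (Thms \ref{thm:exact}, \ref{thm:fwlower}) & \ref{ass:gap} & none & $\Theta(\kappa^2+\kappa\log\frac\delta\epsilon)$\\\hline
FW, short step (Thms \ref{thm:short}, \ref{thm:fwlower}) & \ref{ass:gap} & $\beta$ & $\Theta(\kappa\log\frac\delta\epsilon)$\\\hline
FW, backtracking (Thm \ref{thm:short}) & \ref{ass:gap} & none & $O(\kappa\log\frac\delta\epsilon)$\\\hline
Alg \ref{alg:acc} (Thms \ref{thm:acc}, \ref{thm:lower}, Sec \ref{sec:unknown}) & \ref{ass:gap} & $\beta,\epsilon$ & $\Theta(\kappa+\sqrt\kappa\log\frac\delta\epsilon)$\\\hline\hline
Block FW \cite{Allen17} & \ref{ass:qg} & $\beta,\alpha,r$ & $O(r\kappa\log\frac\beta\epsilon)$\\\hline
Away/pairwise FW \cite{Garber26a} & \ref{ass:qg}, common rank & none & $O(\frac{r(\beta+G)}{\alpha\lambda}\log\frac\beta\epsilon)$\\\hline
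Alg \ref{alg:acc} (Thms \ref{thm:acc}, \ref{thm:lower}) & \ref{ass:qg}, unique solution & $\beta,\alpha$ & $\Theta(r\kappa+r\sqrt\kappa\log\frac\alpha{r\epsilon})$\\\hline
\end{tabular}\end{center}}
\caption{Worst-case complexities for small $\epsilon$. Here $\lambda$ is the smallest nonzero eigenvalue of an optimal solution, and $G$ bounds $\lambda_1(\nabla f)-\lambda_n(\nabla f)$ on $\mS_n$.}\label{table:results}
\end{table}

\subsection{Additional related work}
Linear rates for Frank-Wolfe when the linearization of $f$ at the optimum grows quadratically go back to Dunn \cite{Dunn79}; see also the local scaling inequality of \cite{Kerdreux21}. A bound on the decrease of $f$ in each single iteration holds for exact line-search as well, so by Theorem \ref{thm:fwlower} it cannot give a dependence better than $\kappa^2$. Our analysis of the short step is amortized instead. A burn-in phase scaling with $\delta^{-2}$ was obtained in \cite{Garber23} for a strongly convex function composed with a linear map. Slow trajectories on a ball, produced by a careful choice of the starting point, appear in \cite{Halbey26}, and Theorem \ref{thm:fwlower}(a) is in that spirit.

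For higher rank, the block method of \cite{Allen17} computes $r$ eigenvectors per iteration. The methods of \cite{Ding20,Garber25a,Qi26} converge linearly after a burn-in phase under strict complementarity. The method of \cite{Garber26a} needs neither, and is parameter-free. None of these rates is accelerated.

Conditional gradient sliding \cite{Lan16} accelerates the gradient count but uses $O(\beta/\epsilon)$ eigenvectors. Accelerated methods with low-rank steps are known near the optimum, under an eigen-gap \cite{Garber21} or for a factorized formulation \cite{Li20}. Under Assumption \ref{ass:gap}, the regularized method of \cite{Garber23} reaches such a neighborhood with $O(\kappa\log\kappa)$ eigenvectors. The global accelerated method of \cite{Garber25b} uses an eigen-gap and a rank parameter, and has a burn-in cost of order $(\beta/\delta)^2$ up to a logarithm. In \cite{Garber26b} it is shown that methods based on sparse projections need $\Omega(\kappa)$ oracle calls when the feasible set is an unknown polytope. Our results show that on the spectrahedron a cost linear in $\kappa$ is also unavoidable, but for a unique solution it is paid only once.

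Algorithm \ref{alg:acc} is built on the accelerated scheme of \cite{Auslender06}, with restarts as in \cite{Necoara19}. Penalizing only the small components of the current iterate is an idea from multi-stage convex relaxation \cite{Zhang10}. Related forms of shrinkage were used to reduce the sparsity or rank of thresholding methods in \cite{Liu20,Axiotis22}. One of our lower bounds adapts the resisting oracle of \cite{Nemirovski83} and the chain function of \cite{Nesterov04}.

\subsection{Additional notation and tools}
Eigenvalues are ordered as $\lambda_1\ge\dots\ge\lambda_n$, and $\EV(\M)$ is a unit eigenvector for $\lambda_1(\M)$. By deflation, the top $k$ eigenpairs of a matrix cost $k$ leading eigenvector computations. The Frobenius diameter of $\mS_n$ is at most $\sqrt2$. All hidden constants are universal. We use two known facts.

\begin{lemma}[\cite{Garber23}]\label{lem:gap}
Let $\G\in\mbS^n$ have $\lambda_{n-1}(\G)-\lambda_n(\G)\ge\gamma>0$, and let $\u=\EV(-\G)$. Then $\ip{\Y-\u\u^\top}{\G}\ge\frac\gamma2\nf{\Y-\u\u^\top}^2$ for all $\Y\in\mS_n$. In particular, under Assumption \ref{ass:gap}, $\X^*$ is rank-one, and $\ell(\Y):=\ip{\Y-\X^*}{\nabla f(\X^*)}$ satisfies
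\begin{equation}\label{eq:ell}
\forall\,\Y\in\mS_n:\qquad\frac\delta2\nf{\Y-\X^*}^2\le\ell(\Y)\le h(\Y).
\end{equation}
\end{lemma}

\begin{lemma}[smooth convex interpolation \cite{Taylor17}]\label{lem:interp}
Given finitely many triples $(\X_i,f_i,\G_i)$, a convex $L$-smooth function $F:\mbS^n\to\reals$ with $F(\X_i)=f_i$ and $\nabla F(\X_i)=\G_i$ exists if and only if
\[
\forall\, i,j:\qquad f_j\ge f_i+\ip{\G_i}{\X_j-\X_i}+\frac1{2L}\nf{\G_i-\G_j}^2 .
\]
\end{lemma}

\section{The Frank-Wolfe Method for Problem \eqref{eq:prob}}\label{sec:fw}
In this section Assumption \ref{ass:gap} holds, $\kappa=\beta/\delta$ and $h_t=h(\X_t)$. Options 1 and 2 of Algorithm \ref{alg:fw} are those of \cite{Garber23}. Convexity gives $g_t\ge h_t$. We may assume $h_t>0$ throughout, since the method can be stopped at the optimum.

\begin{algorithm}
\caption{Frank-Wolfe for Problem \eqref{eq:prob}}\label{alg:fw}
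\begin{algorithmic}[1]
\STATE pick any $\X_1\in\mS_n$
\FOR{$t=1,2,\dots$}
\STATE $\v_t\gets\EV(-\nabla f(\X_t))$, \ $\V_t\gets\v_t\v_t^\top$
\STATE $g_t\gets\ip{\X_t-\V_t}{\nabla f(\X_t)}$, \ $d_t\gets\nf{\X_t-\V_t}$, \ $f_t(\eta):=f(\X_t+\eta(\V_t-\X_t))$
\STATE set $\eta_t$ by one of the following rules:\\
\quad Option 1 (exact line-search): a minimizer of $f_t$ on $[0,1]$\\
\quad Option 2 (short step): $\min\{1,g_t/(\beta d_t^2)\}$\\
\quad Option 3 (backtracking): the largest $\eta\in\{1,\frac12,\frac14,\dots\}$ with $f_t(\eta)\le f_t(0)-\frac{\eta g_t}2$
\STATE $\X_{t+1}\gets\X_t+\eta_t(\V_t-\X_t)$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\subsection{No burn-in phase under sufficient decrease}
A step toward a vertex far from $\X^*$ may barely decrease $f$. However, such a step increases the linear function $\ell$, which can never exceed $h$. We therefore measure progress by $h$ minus a small multiple of $\ell$.

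\begin{theorem}\label{thm:short}
Suppose that for some $\sigma\in(0,\frac12]$ and $L\ge\beta$, all steps of Algorithm \ref{alg:fw} satisfy
\begin{equation}\label{eq:rule}
\eta_t\ge\min\Big\{1,\frac{g_t}{Ld_t^2}\Big\}\qquad\text{and}\qquad h_t-h_{t+1}\ge\sigma\eta_tg_t .
\end{equation}
Then
\begin{equation}\label{eq:rate}
\forall t\ge1:\qquad h_{t+2}\le\frac{2\delta}{\left(1+\frac{\sigma\delta}{16L}\right)^t-1}.
\end{equation}
In particular, for every $\epsilon\in(0,\beta]$, Options 2 and 3 find an $\epsilon$-approximate solution in $O(\kappa\log(1+\delta/\epsilon))$ iterations.
\end{theorem}

\begin{proof}
By \eqref{eq:ell}, $d_t^2\le2\nf{\V_t-\X^*}^2+2\nf{\X_t-\X^*}^2\le\frac4\delta(\ell(\V_t)+\ell(\X_t))$. Since $\ell$ is affine and $\ell(\X_t)\le g_t$,
\[
\ell(\X_{t+1})-\ell(\X_t)=\eta_t\big(\ell(\V_t)-\ell(\X_t)\big)\ge\eta_t\Big(\frac{\delta d_t^2}4-2g_t\Big).
\]
Let $\Phi_t=h_t-\frac\sigma4\ell(\X_t)$, so that $\frac78h_t\le\Phi_t\le h_t$. With \eqref{eq:rule} we obtain
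\begin{equation}\label{eq:pot}
\Phi_t-\Phi_{t+1}\ge\sigma\eta_t\Big(\frac{g_t}2+\frac{\delta d_t^2}{16}\Big).
\end{equation}

If $\eta_1=1$, smoothness gives $h_2\le h_1-g_1+\beta\le\beta$. Otherwise $h_2\le h_1\le g_1<Ld_1^2\le2L$. Hence $\Phi_t+\delta\le3L$ for all $t\ge2$.

Fix $t\ge2$ and put $a=\sigma/(16L)$. If $\eta_t\ge g_t/(Ld_t^2)$, the right side of \eqref{eq:pot} is at least $\sigma(\frac{g_t^2}{4L}+\frac{\delta g_t}{16L})$. Otherwise $\eta_t=1$, and it is at least $\sigma g_t/2$. In both cases it is at least $a\Phi_t(\Phi_t+\delta)$. Using $\frac1{1-x}\ge1+x$ we get
\[
\frac1{\Phi_{t+1}}+\frac1\delta\ge\frac{1+a(\Phi_t+\delta)}{\Phi_t}+\frac1\delta=(1+a\delta)\Big(\frac1{\Phi_t}+\frac1\delta\Big),
\]
and iterating gives \eqref{eq:rate}.

Finally, smoothness gives $f_t(\eta)\le f_t(0)-\eta g_t/2$ for $0\le\eta\le g_t/(\beta d_t^2)$. Thus \eqref{eq:rule} holds with $(\sigma,L)=(\frac12,\beta)$ for Option 2, and with $(\frac12,2\beta)$ for Option 3.
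\end{proof}

\subsection{Exact line-search}
Exact line-search may take a long step for a small gain, which violates the second condition in \eqref{eq:rule}. The next bound follows the argument of \cite{Garber23}, with a better estimate on the gradients.

\begin{theorem}\label{thm:exact}
With Option 1, $h_t\le4\beta/(t+1)$ for $t\ge2$, and $h_{t+1}\le(1-\frac1{12\kappa})h_t$ for $t\ge72\kappa^2$. With any option, $\nf{\V_t-\X^*}^2\le8\beta h_t/\delta^2$ for all $t$.
\end{theorem}

The last estimate replaces the factor $\beta^2/\delta^3$ of \cite{Garber23} by $\beta/\delta^2$.

\begin{proof}
The first bound is the classical one \cite{Jaggi13}. By the ``only if'' part of Lemma \ref{lem:interp},
\begin{equation}\label{eq:grad}
\nf{\nabla f(\X_t)-\nabla f(\X^*)}^2\le2\beta(h_t-\ell(\X_t))\le2\beta h_t.
\end{equation}
For $t\ge72\kappa^2$ this is at most $\delta^2/9$, so by Weyl's inequality the two smallest eigenvalues of $\nabla f(\X_t)$ differ by at least $\delta/3$. Lemma \ref{lem:gap} gives $g_t\ge\delta d_t^2/6$. Comparing with the short step, $h_t-h_{t+1}\ge\min\{\frac{g_t}2,\frac{g_t^2}{2\beta d_t^2}\}\ge\frac{h_t}{12\kappa}$.

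For the last claim, \eqref{eq:ell} and the choice of $\V_t$ give $\frac\delta2\nf{\V_t-\X^*}^2\le\ip{\V_t-\X^*}{\nabla f(\X^*)-\nabla f(\X_t)}$. Now apply the Cauchy-Schwarz inequality and \eqref{eq:grad}.
\end{proof}

\paragraph{Remark:} Suppose $f(\X)=\varphi(\mA\X)+\ip\C\X$, where $\mA$ is linear and $\varphi$ is $\alpha_\varphi$-strongly convex and $\beta_\varphi$-smooth. Then Option 1 satisfies \eqref{eq:rule} with $L=\beta$ and $\sigma=\frac12\sqrt{\alpha_\varphi/\beta_\varphi}$, so for least squares it has no burn-in phase either. The first condition holds because $f_t'<0$ on $[0,g_t/(\beta d_t^2))$. For the second, let $a=\Vert\mA(\V_t-\X_t)\Vert_2^2$. If $\beta_\varphi a\eta_t\le g_t$, the decrease is at least $\eta_tg_t/2$. Otherwise it is at least $g_t^2/(2\beta_\varphi a)$ by smoothness and at least $\alpha_\varphi a\eta_t^2/2$ by strong convexity, and we take the geometric mean.

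\subsection{Tightness of Theorems \ref{thm:short} and \ref{thm:exact}}
\begin{theorem}\label{thm:fwlower}
There are universal constants $c,\kappa_0>0$ such that, whenever $\kappa\ge\kappa_0$, each of the following occurs for some convex $\beta$-smooth $f$ satisfying Assumption \ref{ass:gap} and some $\X_1$.
\begin{enumerate}
\item[(a)] With Option 1, and likewise with Option 2, $h_t\ge c\delta(1-2/\kappa)^t$ for all $t$.
\item[(b)] With Option 1, $h_t\ge\delta^2/\beta$ for all $t\le c\kappa^2$.
\end{enumerate}
Neither example relies on tie-breaking.
\end{theorem}

The proof is in Appendix \ref{app:fw}. Assumption \ref{ass:gap} only bounds the gap from below, so the theorem can also be applied with any larger $\delta\le\beta/\kappa_0$. For large $\epsilon$, take $2\epsilon/c$ in (a) and $\sqrt{2\beta\epsilon}$ in (b). This determines the worst-case number of iterations for every $\epsilon$ below a small constant times $\beta$:
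\[
\text{Option 2: }\ \Theta\Big(\kappa\log\Big(1+\frac\delta\epsilon\Big)\Big),\qquad
\text{Option 1: }\ \begin{cases}\Theta(\beta/\epsilon)&\text{if }\epsilon\ge\delta^2/\beta,\\ \Theta(\kappa^2+\kappa\log\frac\delta\epsilon)&\text{if }\epsilon\le\delta^2/\beta.\end{cases}
\]

\section{An Optimal Method for Solutions of Any Rank}\label{sec:acc}
In this section only Assumption \ref{ass:qg} is in force, and $\kappa=\beta/\alpha$.

We replace the projection onto $\mS_n$ by a truncated version that chooses its own rank. Let $\M=\sum_i\mu_i\u_i\u_i^\top$ be an eigen-decomposition with $\mu_1\ge\dots\ge\mu_n$, and let $\tau_k=(\mu_1+\dots+\mu_k-1)/k$. Given $\xi\in(0,1]$, let $k$ be the least index such that $k=n$ or $\mu_{k+1}\le\tau_k+\xi$, and define
\[
\Pi_\xi[\M]=\sum_{i=1}^k(\mu_i-\tau_k)\u_i\u_i^\top .
\]
This costs at most $k+1$ leading eigenvector computations.

Algorithm \ref{alg:acc} runs in epochs of accelerated gradient steps. Each epoch has a resolution $\theta$, and it puts a small penalty on the directions in which its starting point has eigenvalue at most $\theta$. A single step may have high rank, but the penalty will bound the sum of the ranks. Every matrix whose eigenvectors are needed is a combination of a gradient, the identity, and rank-one matrices formed earlier.

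\begin{algorithm}
\caption{Accelerated method with truncated projections for Problem \eqref{eq:prob}}\label{alg:acc}
\begin{algorithmic}[1]
\STATE input: $\beta$, $\alpha$, and any unit vector $\x$
\STATE $\v\gets\EV(-\nabla f(\x\x^\top))$, \ $\W\gets\v\v^\top$, \ $\eta\gets1$, \ $\theta\gets1$
\LOOP
\STATE $N\gets64/\eta$, \ $\xi\gets\theta/(16N)$, \ $\X_0\gets\W$, \ $\Z_0\gets\W$
\STATE $\P\gets\I-\sum\u\u^\top$, summed over orthonormal eigenvectors $\u$ of $\W$ with eigenvalue $>\theta$
\FOR{$t=0,\dots,N-1$}
\STATE $\Y_t\gets(1-\eta)\X_t+\eta\Z_t$
\STATE $\Z_{t+1}\gets\Pi_\xi[\M_t]$, where $\M_t=\Z_t-\frac1{\beta\eta}\nabla f(\Y_t)-\xi\P$
\STATE $\X_{t+1}\gets(1-\eta)\X_t+\eta\Z_{t+1}$
\ENDFOR
\STATE $\W\gets\frac1N\sum_{t=0}^{N-1}\X_t$
\STATE \textbf{if} $\beta\eta^2>\alpha$ \textbf{then} $\eta\gets\eta/2$ \textbf{else} $\theta\gets\theta/2$
\ENDLOOP
\end{algorithmic}
\end{algorithm}

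\begin{theorem}\label{thm:acc}
Under Assumption \ref{ass:qg}, for every $\epsilon\le\alpha/(2r)$, Algorithm \ref{alg:acc} reaches a point $\W\in\mS_n$ with $h(\W)\le\epsilon$ after $O(\sqrt\kappa\log\frac\alpha\epsilon)$ gradient computations and
\[
O\Big(r\kappa\Lambda+r\sqrt\kappa\log\frac\alpha{r\epsilon}\Big)
\]
leading eigenvector computations. Here one may take
\begin{enumerate}
\item[(i)] $\Lambda=1$, if the optimal solution is unique;
\item[(ii)] $\Lambda=\log(2+\frac1{r\lambda})$, if all nonzero eigenvalues of all optimal solutions are at least $\lambda$;
\item[(iii)] $\Lambda=\log\frac\alpha{r\epsilon}$, in every case.
\end{enumerate}
\end{theorem}

Case (i) includes Assumption \ref{ass:gap}. Case (ii) is the setting of \cite{Garber26a} with the Frobenius norm. Case (iii) recovers the eigenvector count of \cite{Allen17}, with fewer gradients and without knowing $r$.

\subsection{Analysis of one epoch}
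\begin{lemma}\label{lem:trunc}
The matrix $\Z=\Pi_\xi[\M]$ lies in $\mS_n$, has rank $k$, and its nonzero eigenvalues are at least $\xi/2$. If $\P_0$ is the orthogonal projector onto $\ker\Z$, then
\[
\forall\,\U\in\mS_n:\qquad\ip{\M-\Z}{\U-\Z}\le\xi\ip{\P_0}\U.
\]
\end{lemma}
\begin{proof}
The trace is $1$ by the choice of $\tau_k$. If $k=1$, the only nonzero eigenvalue is $1$. If $k\ge2$, minimality of $k$ gives $\mu_k-\tau_k=\frac{k-1}k(\mu_k-\tau_{k-1})>\xi/2$. Next, $\M-\Z=\tau_k\I+\sum_{i>k}(\mu_i-\tau_k)\u_i\u_i^\top$ and $\trace(\U-\Z)=0$. The inner product therefore equals $\sum_{i>k}(\mu_i-\tau_k)\u_i^\top\U\u_i$, and $\mu_i-\tau_k\le\xi$ for $i>k$.
\end{proof}

Both the truncation and the penalty cause errors of the form $\ip\P\U$. The next lemma shows that such errors are quadratic in the distance to $\U$, apart from the contribution of the small eigenvalues of $\U$. Define
\[
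e_\theta(\U)=\theta\sum_{i:\,\lambda_i(\U)\le2\theta}\lambda_i(\U).
\]

\begin{lemma}\label{lem:leak}
Let $\U,\W\in\mS_n$ and $\theta>0$. Let $\P$ be the orthogonal projector onto a span of eigenvectors of $\W$ with eigenvalues at most $\theta$. Then $\theta\ip\P\U\le2\nf{\W-\U}^2+e_\theta(\U)$.
\end{lemma}
\begin{proof}
Take an eigen-decomposition $\U=\sum_i\lambda_i\u_i\u_i^\top$, so that $\theta\ip\P\U=\sum_i\theta\lambda_i\Vert\P\u_i\Vert_2^2$. The terms with $\lambda_i\le2\theta$ sum to at most $e_\theta(\U)$. If $\lambda_i>2\theta$, then since $\P$ commutes with $\W$,
\[
\Vert(\U-\W)\u_i\Vert_2\ge\Vert(\lambda_i\I-\W)\P\u_i\Vert_2\ge\frac{\lambda_i}2\Vert\P\u_i\Vert_2 .
\]
So the $i$th term is at most $2\Vert(\U-\W)\u_i\Vert_2^2$. Summing over $i$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:epoch}
Consider an epoch with parameters $\eta,\theta$ that starts at $\W$ and ends at $\W^+$. Let $\U$ be any optimal solution, and put
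\[
H(\cdot)=\frac{2h(\cdot)}{\beta\eta^2},\qquad R=2H(\W)+2\nf{\W-\U}^2+\frac12e_\theta(\U).
\]
Then $H(\W^+)\le R/64$, and the epoch uses $O(N\min\{r,1/\theta\}+N^2R/\theta^2)$ leading eigenvector computations.
\end{lemma}
\begin{proof}
All iterates are feasible by Lemma \ref{lem:trunc}. Write $D_t=\nf{\Z_t-\U}^2$ and $e=e_\theta(\U)$, and let $\P_t$ be the projector onto $\ker\Z_t$. Since $\X_{t+1}-\Y_t=\eta(\Z_{t+1}-\Z_t)$, smoothness and convexity at $\Y_t$ give
\[
h(\X_{t+1})\le(1-\eta)h(\X_t)+\eta\ip{\nabla f(\Y_t)}{\Z_{t+1}-\U}+\frac{\beta\eta^2}2\nf{\Z_{t+1}-\Z_t}^2 .
\]
We have $\frac1{\beta\eta}\nabla f(\Y_t)=(\Z_t-\Z_{t+1})+(\Z_{t+1}-\M_t)-\xi\P$. For the first summand use
\[
2\ip{\Z_t-\Z_{t+1}}{\Z_{t+1}-\U}=D_t-D_{t+1}-\nf{\Z_{t+1}-\Z_t}^2,
\]
and for the second use Lemma \ref{lem:trunc}. This gives
\begin{align*}
H(\X_{t+1})+D_{t+1}+2\xi\ip\P{\Z_{t+1}}&\le(1-\eta)H(\X_t)+D_t+2\xi\ip{\P_{t+1}+\P}\U\\
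&\le(1-\eta)H(\X_t)+D_t+\frac{D_{t+1}+D_0+e}{4N},
\end{align*}
where the last step applies Lemma \ref{lem:leak} to $\Z_{t+1}$ and to $\W=\Z_0$, and uses $2\xi/\theta=1/(8N)$.

For $0\le t\le N$ define the following sum of nonnegative terms:
\[
\Psi_t=H(\X_t)+D_t+\sum_{i<t}\big(\eta H(\X_i)+2\xi\ip\P{\Z_{i+1}}\big).
\]
With $\Psi=\max_t\Psi_t$, we have shown $\Psi_{t+1}\le\Psi_t+\frac{2\Psi+e}{4N}$. Hence $\Psi\le\Psi_0+\Psi/2+e/4$, that is, $\Psi\le R$. By convexity, $H(\W^+)\le R/(\eta N)=R/64$.

It remains to count eigenvectors. Let $s=\rank(\I-\P)$ and $k_t=\rank(\Z_t)$. By Ky Fan's inequality, $\ip{\I-\P}{\Z_t}$ is at most the sum of the $s$ largest eigenvalues of $\Z_t$. Lemma \ref{lem:trunc} then gives $\ip\P{\Z_t}\ge(k_t-s)\xi/2$ for $t\ge1$. From $\Psi_N\le R$ we conclude
\[
\sum_{t=1}^N(k_t-s)\le\frac R{\xi^2}=\frac{256N^2R}{\theta^2}.
\]
The epoch uses at most $s+1+\sum_{t=1}^N(k_t+1)\le(N+1)(s+1)+256N^2R/\theta^2$ eigenvectors. Finally, $s\le1/\theta$ because $\trace(\W)=1$. Also $s\le r+R/\theta^2$, because $\rank(\U)\le r$ implies $\sum_{i>r}\lambda_i(\W)^2\le\nf{\W-\U}^2$ by the Eckart-Young theorem.
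\end{proof}

\subsection{Proof of Theorem \ref{thm:acc}}
The point of the proof is that each eigenvalue of the solution is expensive only in the few epochs in which it is comparable to $\theta$.

\begin{proof}
\emph{Epochs with $\theta=1$.} We claim that each of them starts with $H(\W)\le2$, where $H$ is defined with the current $\eta$. The initial point results from a full Frank-Wolfe step, so $h(\W)\le\beta$ and the claim holds for $\eta=1$. If $H(\W)\le2$, then $R\le4+4+\frac12\le9$ and $H(\W^+)\le9/64$. Halving $\eta$ multiplies $H$ by $4$, which proves the claim.

Each of these epochs therefore uses $O(1/\eta)$ gradients and $O(1/\eta^2)$ eigenvectors. The final value of $\eta$ satisfies $\alpha/4<\beta\eta^2\le\alpha$, so the totals are $O(\sqrt\kappa)$ and $O(\kappa)$.

\emph{Epochs with the final $\eta$.} Here $N\le128\sqrt\kappa$. Number these epochs $j=0,1,\dots$, so that epoch $j$ has $\theta=2^{-j}$. Let $\W_j$ be its starting point, $\U_j$ the nearest optimal solution, and $R_j$ the corresponding value of $R$. Put
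\[
b_j=4^jR_j,\qquad a_j=4^je_{2^{-j}}(\U_j)=\sum_{i:\,2^j\lambda_i(\U_j)\le2}2^j\lambda_i(\U_j)\le\min\{2^j,2r\}.
\]
Assumption \ref{ass:qg} gives $\nf{\W_j-\U_j}^2\le\frac{\beta\eta^2}\alpha H(\W_j)\le H(\W_j)$, and Lemma \ref{lem:epoch} gives $H(\W_j)\le R_{j-1}/64$. Thus $R_j\le R_{j-1}/16+e_{2^{-j}}(\U_j)/2$, or
\begin{equation}\label{eq:rec}
b_0\le9,\qquad b_j\le\frac{b_{j-1}}4+\frac{a_j}2\quad(j\ge1).
\end{equation}
By induction $b_j\le9r$, and so $h(\W_{j+1})\le\frac\alpha2\cdot\frac{R_j}{64}\le\alpha r4^{-j}$. Accuracy $\epsilon$ is reached by the end of epoch $J=\lceil\frac12\log_2\frac{r\alpha}\epsilon\rceil$. As $r\le\alpha/\epsilon$, the number of gradients is $O(\sqrt\kappa\log\frac\alpha\epsilon)$.

Since $J-\log_2r\le1+\frac12\log_2\frac\alpha{r\epsilon}$, we have
\begin{equation}\label{eq:sum}
\sum_{j=0}^J\min\{2^j,2r\}=O\Big(r\log\frac\alpha{r\epsilon}\Big).
\end{equation}
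Summing \eqref{eq:rec} gives $\sum_{j\le J}b_j\le12+\sum_{j\le J}a_j$. By Lemma \ref{lem:epoch}, the number of eigenvectors is
\[
O\Big(r\sqrt\kappa\log\frac\alpha{r\epsilon}+\kappa+\kappa\sum_{j\le J}a_j\Big).
\]
It remains to show $\sum_{j\le J}a_j=O(r\Lambda)$. In case (iii) this follows from \eqref{eq:sum}. In case (ii), $a_j=0$ once $2^j>2/\lambda$, and we bound the earlier terms by $\min\{2^j,2r\}$. In case (i), all $\U_j$ equal the same matrix $\U$, and
\[
\sum_ja_j=\sum_{i:\,\lambda_i(\U)>0}\ \sum_{j:\,2^j\lambda_i(\U)\le2}2^j\lambda_i(\U)\le4r.\qedhere
\]
\end{proof}

\subsection{Unknown growth constant}\label{sec:unknown}
Suppose that the solution is unique, that $r$ is known, and that a target $\epsilon\le\alpha/(8r)$ is given. Then $\alpha$ need not be known. For $i=0,1,\dots$, run Algorithm \ref{alg:acc} with the guess $\alpha_i=\beta4^{-i}$, cut it off when it exceeds either count that Theorem \ref{thm:acc}(i) allows for $\alpha_i$, and keep the best point seen. The first run with $\alpha_i\le\alpha$ succeeds, and it has $\alpha_i>\alpha/4$. Up to that run, the sums $\sum_i4^i$, $\sum_i2^i\log\frac{\alpha_i}\epsilon$ and $\sum_i2^i\log\frac{\alpha_i}{r\epsilon}$ are within a constant factor of their last terms. The best point is therefore $\epsilon$-approximate within the bounds of Theorem \ref{thm:acc}(i). In particular, under Assumption \ref{ass:gap} no estimate of $\delta$ is needed.

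If $r$ is unknown as well, one can interleave all the runs and give run $i$ a fraction $\frac1{(i+1)(i+2)}$ of the eigenvector computations. This increases their number by a factor $O(\log^2(2\kappa))$.

\section{Lower Bounds for Deterministic Methods}\label{sec:lower}
Our model places no restriction on how a method finds its vectors. It only counts them.

\begin{definition}
A $(T,k)$-method is a deterministic procedure that queries $f$ and $\nabla f$ at $T$ adaptively chosen matrices $\X_1,\dots,\X_T\in\mbS^n$, not necessarily feasible. Whatever the answers, the columns of these matrices together span a space of dimension at most $k$. The last query lies in $\mS_n$ and is the output.
\end{definition}

This covers any deterministic method whose points have the form $\sum_{i,j}c_{ij}\v_i\v_j^\top$, where the $\v_i$ are a starting vector and $k-1$ computed eigenvectors. Examples are Frank-Wolfe with a rank-one start, its block, spectral and fully corrective variants, and Algorithm \ref{alg:acc}. A method that respects its budgets only on a class of objectives can be cut off when it is about to exceed them, at the cost of increasing $T$ and $k$ by one.

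\begin{theorem}\label{thm:lower}
Let $\kappa=\beta/\alpha\ge120$, $r\ge1$ and $\epsilon\le\alpha/(16r)$. Suppose that in every dimension, some $(T,k)$-method returns an $\epsilon$-approximate solution for every $\alpha$-strongly convex and $\beta$-smooth $f$ whose minimizer over $\mS_n$ has rank at most $r$. Then
\[
T=\Omega\Big(\sqrt\kappa\log\frac\alpha\epsilon\Big)\qquad\text{and}\qquad k=\Omega\Big(r\kappa+r\sqrt\kappa\log\frac\alpha{r\epsilon}\Big).
\]
For $r=1$ this remains true if $f$ is also required to satisfy Assumption \ref{ass:gap} with $\delta=\alpha$.
\end{theorem}

We prove two lemmas under the hypotheses of the theorem.

\subsection{Hiding the range of the solution}
\begin{lemma}\label{lem:hide}
$k\ge r\kappa/120$.
\end{lemma}
\begin{proof}
Let $L=\beta/5$, $\gamma=4\alpha/r$ and $n=\lfloor L/(3\gamma)\rfloor=\lfloor r\kappa/60\rfloor$. Suppose $k\le n-r$. Run the method on $\varphi_0+\frac\alpha2\nf\cdot^2$, where
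\[
\varphi_0(\X)=\frac L2\nf\X^2+\gamma(1-\trace(\X)).
\]
There is a rank-$r$ orthogonal projector $\Q$ with $\X_t\Q=0$ for all $t$. Let $\U=\Q/r$. We claim that some convex $4L$-smooth $\varphi$ agrees with $\varphi_0$ in value and gradient at all queries, and has $\varphi(\U)=\gamma/12$ and $\nabla\varphi(\U)=-\frac\gamma2\Q$.

The inequalities of Lemma \ref{lem:interp} hold between any two queries, since $\varphi_0$ is convex and $L$-smooth. For a query $\X$, using $n\gamma\le L/3$,
\[
S:=\frac1{8L}\nf{L\X-\gamma\I+\tfrac\gamma2\Q}^2\le\frac L4\nf\X^2+\frac{n\gamma^2}{4L}\le\frac L4\nf\X^2+\frac\gamma{12}.
\]
The two inequalities between $\X$ and $\U$ read
\[
\frac\gamma{12}\ge-\frac L2\nf\X^2+S\qquad\text{and}\qquad\varphi_0(\X)\ge\frac\gamma{12}+\frac\gamma2+S .
\]
The first is immediate. The second follows from $\frac L4\nf\X^2-\gamma\trace(\X)\ge-n\gamma^2/L\ge-\gamma/3$. This proves the claim.

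The function $f=\varphi+\frac\alpha2\nf\cdot^2$ is $\alpha$-strongly convex and $\beta$-smooth, and the method makes the same queries on it. Since $\nabla f(\U)=-\frac\alpha r\Q$, the point $\U$ is optimal, and for $r=1$ the eigen-gap is $\alpha$. But $h(\X_T)\ge\ip{\nabla f(\U)}{\X_T-\U}=\alpha/r>\epsilon$, a contradiction. Hence $k\ge n-r+1\ge r\kappa/60-r\ge r\kappa/120$.
\end{proof}

\subsection{A chain that only high-rank queries can advance}
With $r$ independent copies of the usual chain function, one new vector could advance all the copies at once. We use instead a chain in which each link reveals the next only to a query of rank greater than $r/2$.

\begin{lemma}\label{lem:chain}
$K:=1+\min\{T,\lfloor2k/r\rfloor\}\ge\frac{\sqrt\kappa}{26}\log\frac\alpha{8r\epsilon}$.
\end{lemma}
\begin{proof}
\emph{The link.} For $a\in\reals$ and $\M\in\reals^{r\times r}$ let
\[
\psi(a,\M)=\inf_{b>|a|}\Big\{b^2+\frac{\nf\M^4}{b^2}\Big\}=\begin{cases}a^2+\nf\M^4/a^2&\text{if }\nf\M<|a|,\\2\nf\M^2&\text{otherwise.}\end{cases}
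\]
This function is convex, since $\nf\M^2/b$ is nonnegative and jointly convex for $b>0$. The gradients of the two formulas agree on the common boundary, so $\psi$ is continuously differentiable. In the first region the diagonal blocks of the positive semidefinite Hessian have norms at most $8$ and $12$. In the second region the Hessian has norm $4$. Hence $\psi$ is $20$-smooth. Moreover, $\nabla\psi(a,0)=(2a,0)$, and $\partial_a\psi=0$ whenever $|a|\le\nf\M$.

\emph{The instance.} Let $d=2K$ and $n=r(d+1+T)$. Let $\C_0,\dots,\C_d\in\reals^{n\times r}$ be blocks whose columns are jointly orthonormal. For $\X\in\mbS^n$ and $1\le l\le d$ put
\[
\B_l=\C_l^\top\X\C_0,\qquad z_l=\trace(\B_l)/\sqrt r,\qquad\M_l=\B_l-z_l\I/\sqrt r .
\]
Then $\nf{\B_l}^2=z_l^2+\nf{\M_l}^2$ and $\sum_l\nf{\B_l}^2\le\frac12\nf\X^2$. Let $L=\beta/41$, and let $q\in(0,1)$ solve $(1-q)^2/q=4\alpha/L$. Note that $\log\frac1q\le\frac{1-q}{\sqrt q}\le\frac{13}{\sqrt\kappa}$. With a constant $c$ to be chosen, define
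\[
f(\X)=\varphi(\X)+\frac\alpha2\nf\X^2,\qquad
\varphi(\X)=L\sum_{l=1}^{d-1}\psi(z_l-z_{l+1},\M_l)+L(1-q)z_d^2-cz_1 .
\]
Since $\sum_{l<d}(z_l-z_{l+1})^2+z_d^2\le4\sum_lz_l^2$, the convex function $\varphi$ is $40L$-smooth. So $f$ is $\beta$-smooth and $\alpha$-strongly convex.

Let $(y_1,\dots,y_d)$ be the positive unit vector proportional to $(q,\dots,q^d)$, and let $\Y=\sum_ly_l\C_l$. Then $\Q=\frac12(\C_0+\Y)(\C_0+\Y)^\top$ is a rank-$r$ projector. At $\X^*=\Q/r$ we have $\M_l=0$ and $z_l=y_l/(2\sqrt r)$. For $2\le l\le d$, the partial derivative of $\varphi$ with respect to $z_l$ at this point is $2L(2-q-1/q)z_l=-8\alpha z_l$. Choose $c$ so that the derivative is $-8\alpha z_1$ for $l=1$ too; this choice does not depend on the blocks. Then
\[
\nabla f(\X^*)=-\frac{2\alpha}r(\Y\C_0^\top+\C_0\Y^\top)+\frac\alpha r\Q .
\]
This matrix acts as $-\alpha/r$ on the range of $\Q$, and is positive semidefinite on the orthogonal complement. So $\X^*$ is optimal, and for $r=1$ the eigen-gap is at least $\alpha$.

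\emph{The resisting oracle.} Fix $\C_0,\C_1$ and set $p=1$. Let $\mV$ denote the span of the columns of $\X_t\C_0$ over all queries so far, including the current one. Its dimension is at most $\min\{k,rT\}$. If a query $\X$ has $\rank(\C_p^\top\X\C_0)>r/2$, fix $\C_{p+1}$ orthogonal to $\mV$ and to the earlier blocks, and increase $p$ by one. After the last query, fix all remaining blocks in the same way. The choice of $n$ leaves room for this.

With $p$ so updated, the query has $\B_l=0$ for $l>p$, and $\rank(\B_p)\le r/2$. Thus $z_p^2\le\frac1r\rank(\B_p)\nf{\B_p}^2\le\frac12\nf{\B_p}^2$, which gives $|z_p-z_{p+1}|=|z_p|\le\nf{\M_p}$. Link $p$ therefore has zero derivative with respect to $z_{p+1}$, and all later terms have zero value and gradient. The answer to the query is determined by $\C_0,\dots,\C_p$, so it agrees with the final $f$.

The block $\C_p$ is orthogonal to $\mV$ at the time it is fixed. Before $p$ can increase again, $\dim\mV$ must grow by more than $r/2$. Hence $p\le K$ throughout, and the output has $\B_l=0$ for all $l>K$. It follows that
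\[
\epsilon\ge h(\X_T)\ge\frac\alpha2\nf{\X_T-\X^*}^2\ge\frac\alpha{4r}\sum_{l>K}y_l^2=\frac\alpha{4r}\cdot\frac{q^{2K}}{1+q^{2K}}\ge\frac\alpha{8r}e^{-26K/\sqrt\kappa}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Lemma \ref{lem:hide} gives $k=\Omega(r\kappa)$, and in particular $k\ge r$. So $K\le3k/r$, and Lemma \ref{lem:chain} gives $k=\Omega(r\sqrt\kappa\log\frac\alpha{r\epsilon})$. The method also solves all rank-one instances. Lemma \ref{lem:chain} with $r=1$, together with $K\le2T$, gives the bound on $T$. For $r=1$ both constructions have eigen-gap at least $\alpha$.
\end{proof}

\appendix
\section{Proof of Theorem \ref{thm:fwlower}}\label{app:fw}

\subsection{Part (a)}
Let $n=2$ and $f(\X)=\delta s+\beta y^2$, where $s=\X_{22}$ and $y=\X_{12}$. This function is convex and $\beta$-smooth. With $u=\kappa y$, its gradient is $\delta\left(\begin{smallmatrix}0&u\\u&1\end{smallmatrix}\right)$. The optimum is at $s=y=0$, where the eigen-gap is $\delta$.

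Consider a feasible point with $0<s\le s_0$ and $\chi:=s/u^2\in[2,4]$. Below, $o(1)$ tends to zero uniformly over such points as $s_0+1/\kappa\to0$. The Frank-Wolfe vertex has $\V_{12}=-u/\sqrt{1+4u^2}$ and $\V_{22}=\frac12(1-1/\sqrt{1+4u^2})$. Therefore
\[
\V_{12}-y=-u(1+o(1)),\qquad\V_{22}-s=u^2(1-\chi+o(1)),\qquad g_t=\delta u^2(1+\chi+o(1)).
\]
Both $f_t''$ and $\beta d_t^2$ equal $2\beta u^2(1+o(1))$. So either option takes the step $\eta=(1+\chi+o(1))/(2\kappa)$, which depends continuously on the point. The next point has
\[
u'=\frac{1-\chi+o(1)}2\,u,\qquad s'=\Big(1-\frac{\chi^2-1+o(1)}{2\chi\kappa}\Big)s,\qquad\chi'=\frac{4\chi}{(\chi-1)^2}+o(1).
\]
Fix $s_0$ small and $\kappa_0$ large. Then $u'\ne0$ and $(1-2/\kappa)s\le s'\le s$. Moreover, $\chi'>4$ when $\chi=2$, and $\chi'<2$ when $\chi=4$.

Parametrize the starting points with $s=s_0$ and $u>0$ by $\chi_1\in I_1=[2,4]$. They are feasible, because $y^2\le s(1-s)$. Suppose that $\chi_t$, as a function of $\chi_1$, maps a compact interval $I_t$ continuously onto $[2,4]$. Then $\chi_{t+1}$ is continuous on $I_t$ and its range contains $[2,4]$, so it maps some compact subinterval $I_{t+1}$ onto $[2,4]$. For a starting point in $\bigcap_tI_t$, the estimates above apply at every step, and $h_t\ge\delta s_0(1-2/\kappa)^{t-1}$. \qed

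\subsection{Part (b)}
The run will consist of $\Theta(\kappa)$ cycles. In each cycle, $\Theta(\kappa)$ zig-zag steps increase $\ell$ and barely decrease $f$. One full step then undoes the increase in $\ell$, again with little gain in $f$. We first prescribe the run and then construct $f$.

Let $K$ be a large universal constant, and let $m>0$ be sufficiently small in terms of $K$. The constants in $O(\cdot)$ below do not depend on $K$. Put
\[
\rho=Km^2,\qquad J=\Big\lfloor\frac m{4\rho}\Big\rfloor-1,\qquad m_j=2m-4\rho j\in[m,2m],\qquad\Delta_j=m_j-\rho
\]
for $1\le j\le J+1$. Take an orthonormal basis $\x^*,\b_{+1},\b_{-1},\p_1,\dots,\p_{J+1}$, and define
\[
\X^*=\x^*\x^{*\top},\quad\E_{\pm1}=\b_{\pm1}\b_{\pm1}^\top,\quad\a_j=\sqrt{1-m_j}\,\x^*+\sqrt{m_j}\,\p_j,\quad\A_j=\a_j\a_j^\top .
\]
Note that $\ip{\A_i}{\A_j}=(1-m_i)(1-m_j)$ for $i\ne j$. To a matrix $\X$ associate
\[
s=\ip{\E_{+1}+\E_{-1}}\X,\quad y=\ip{\E_{+1}-\E_{-1}}\X,\quad w=\frac ym+2m,\quad q(\X)=\frac{y^2}{2m}+2my .
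\]
The function $q$ is convex and $\frac2m$-smooth, with $\nabla q=w(\E_{+1}-\E_{-1})$ and $q\ge-2m^3$.

\paragraph{The cycles.} Fix $j\le J$ and start at $\A_j$, where $s=y=0$ and $w=2m$. From a point $\X$, with $\sigma=-\operatorname{sign}(w)$, move to $\X'=\X+\eta(\E_\sigma-\X)$, where
\begin{equation}\label{eq:zig}
\eta=m\,\frac{(1-s)\Delta_j+|w|(1-\sigma y)}{(1-\sigma y)^2},\qquad\text{so that}\qquad w'=\frac{\sigma(1-s)\Delta_j}{1-\sigma y}.
\end{equation}
Suppose $s\le2m$ and $|w|\in[m/2,2m]$. Then $|y|\le4m^2$, $\eta\in[m^2,5m^2]$ and $s'-s\in[m^2/2,5m^2]$. Also $|w'|=(1-s')\Delta_j+O(m^3)$, which again lies in $[m/2,2m]$. These estimates thus persist until $s$ exceeds $2m$, which takes finitely many steps.

Choose $\omega_j=(1-m)\Delta_j+O(m^3)$ different from all the values of $|w|$ met so far. Let the cycle $\mC_j$ consist of the points up to and including the first one with $|w|<\omega_j$. Initially $|w|=2m>\omega_j$, and afterwards $|w|-\omega_j=(m-s)\Delta_j+O(m^3)$. So the last point has $s=m+O(m^2)$. Hence $s\le2m$ on $\mC_j$, and $|\mC_j|\ge1/(6m)$.

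\paragraph{The objective.} For $1\le j\le J$ let
\begin{align*}
\G_j&=-\A_{j+1}-(1-\omega_j)(\E_{+1}+\E_{-1})+\frac{c_j}{m_j}\p_j\p_j^\top,\\
c_j&=\Delta_j+\omega_j-1+(1-m_j)(1-m_{j+1})=2\rho+O(m^2)>0 .
\end{align*}
The choice of $c_j$ gives $\ip{\G_j}{\A_j}=\Delta_j-(1-\omega_j)$. Each $\X\in\mC_j$ is a convex combination of $\A_j,\E_{+1},\E_{-1}$, with weight $1-s$ on $\A_j$. Therefore
\begin{equation}\label{eq:slope}
\forall\,\X\in\mC_j:\qquad\ip{\G_j}{\E_{\pm1}-\X}=-(1-s)\Delta_j .
\end{equation}
Define the affine functions $l_j(\X)=\ip{\G_j}{\X-\X^*}-m/2$. Also let $\G_0=-\X^*/16$, $l_0(\X)=\ip{\G_0}{\X-\X^*}$ and $\mC_0=\{\X^*\}$. For $i,j\ge1$ with $i+1\ne j$, and $\X\in\mC_j$,
\begin{align}
l_i(\X)+\frac m2&=(1-m_{i+1})\big(1-(1-s)(1-m_j)\big)-(1-\omega_i)s+\mathbf 1_{\{i=j\}}(1-s)c_j\nonumber\\
&=m_j+2\rho\,\mathbf 1_{\{i=j\}}+O(m^2).\label{eq:values}
\end{align}
For $i+1=j$ the same expression is an upper bound, since $\ip{\A_j}{\A_j}=1$. In addition, $l_0(\X)\le(m_j+s)/16\le m/4$. For $K$ large, we conclude that on $\mC_j$ with $j\ge1$,
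\[
l_j\ge\frac m2,\qquad l_j-l_0\ge\frac m4,\qquad l_j-l_i\ge m^2\quad(i\ne0,j).
\]
At $\X^*$ we have $l_0-l_i=m/2$ for $i\ge1$. Furthermore, $\nf{\G_i-\G_j}^2=O(m)$ for $i,j\ge1$, and $\nf{\G_j-\G_0}^2=O(1)$. So for a universal constant $C$,
\[
\forall\,0\le i,j\le J,\ \ \forall\,\X\in\mC_j:\qquad l_j(\X)\ge l_i(\X)+\frac m{2C}\nf{\G_i-\G_j}^2 .
\]
These are exactly the inequalities of Lemma \ref{lem:interp} for the triples $(\X,l_j(\X),\G_j)$, $\X\in\mC_j$. Let $F$ be a convex $\frac Cm$-smooth function that interpolates them, and let $f=F+q$.

The matrix $\nabla f(\X^*)=-\X^*/16+2m(\E_{+1}-\E_{-1})$ has bottom eigenvector $\x^*$ and eigen-gap at least $1/20$. So $\X^*$ is optimal and $f^*=0$, while $f\ge m/2-2m^3\ge m/4$ on $\mC_1,\dots,\mC_J$.

\paragraph{The run.} Start at $\X_1=\A_1$. At $\X\in\mC_j$ the gradient is $\G_j+w(\E_{+1}-\E_{-1})$. Its negative eigenvalues are $-1$, with eigenvector $\a_{j+1}$, and $-1+\omega_j\pm w$, with eigenvectors $\b_{\pm1}$.

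If $\X$ is not the last point of $\mC_j$, then $|w|>\omega_j$ and the unique Frank-Wolfe vertex is $\E_\sigma$. By \eqref{eq:slope} and \eqref{eq:zig}, the next point $\X'$ of the cycle satisfies
\[
\ip{\nabla f(\X')}{\E_\sigma-\X}=-(1-s)\Delta_j+w'(\sigma-y)=0 .
\]
Since $q$ is strictly convex along this segment, exact line-search returns $\X'$.

If $\X$ is the last point of $\mC_j$ and $j<J$, then $|w|<\omega_j$ and the unique vertex is $\A_{j+1}$. By \eqref{eq:values},
\begin{align*}
\ip{\nabla f(\A_{j+1})}{\A_{j+1}-\X}&=l_{j+1}(\A_{j+1})-l_{j+1}(\X)-2my\\
&=m_{j+1}+2\rho-m_j+O(m^2)=-2\rho+O(m^2)<0 .
\end{align*}
So exact line-search takes the full step to $\A_{j+1}$, the first point of $\mC_{j+1}$.

The method therefore visits all of $\mC_1,\dots,\mC_J$, and its error is at least $m/4$ for $J/(6m)=\Omega(1/m^2)$ iterations. Finally, take $m=20(C+2)/\kappa$ and multiply $f$ by $20\delta$, which does not change the run. The resulting function is $\beta$-smooth and satisfies Assumption \ref{ass:gap}. Its error is at least $5\delta m\ge\delta^2/\beta$ for $\Omega(\kappa^2)$ iterations. \qed

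\end{document}
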